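\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[english]{babel}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\def\R{\mathbb R}
\def\T{\mathbb T}
\def\Z{\mathbb Z}
\def\eps{\varepsilon}
\def\cK{\mathcal K}
\def\cA{\mathcal A}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\osc}{osc}

\title{\textbf{Generic fast diffusion along rational channels\\ in any number of degrees of freedom}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider an integrable Hamiltonian which is constant on a segment with rational direction. For any number of degrees of freedom, and with no non-degeneracy assumption when the integrable part is analytic, we show that an open and dense set of $C^1$ perturbations make the actions drift by an amount of order one, in a time proportional to the inverse of the size of the perturbation. Two examples show that analyticity cannot be weakened to smoothness, and that the existence of the segment cannot be weakened to a failure of rational steepness.
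\end{abstract}

\section{Introduction and statement of the results}

\subsection{Introduction}

Let $n\geq2$, let $\T^n=\R^n/\Z^n$ and let $B\subset\R^n$ be an open ball. We are interested in the evolution of the actions $I$ under the flow of
\[ H(\theta,I)=h(I)+\eps f(\theta,I),\qquad(\theta,I)\in\T^n\times B. \]
Since $\dot I=-\eps\partial_\theta f$, they need a time at least of order $\eps^{-1}$ to move by a distance of order one. We say that the pair $(h,f)$ has \emph{fast diffusion} if this bound is attained: there are $c,\delta>0$ such that, for every small $\eps$, some solution satisfies $|I(\delta\eps^{-1})-I(0)|\geq c$.

\subsubsection{Steepness and fast diffusion}

For analytic systems with a steep integrable part, Nekhoroshev's theorem (\cite{Nek77}, \cite{Nek79}) confines the actions during an exponentially long time. Without steepness, fast diffusion can occur, as the examples of \cite{Mos60} and \cite{Nek77} show. More generally, perturbations producing a drift of order one in a time of order $\eps^{-1}$ are constructed in \cite{Nek79} whenever the restriction of $h$ to an affine subspace with rational direction has a curve of critical points. Such an $h$ is not rationally steep, in the terminology of \cite{Bou12}. These perturbations are made for the purpose, and one would like to know what a typical perturbation does.

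\subsubsection{The theorem of Bounemoura and Kaloshin}

A first answer was given in \cite{BK14}. Assume that $n=2$, that $h$ is $C^4$ and constant on a segment with rational direction (a channel of superconductivity), and that $\nabla h\neq0$ on this segment. Then $(h,f)$ has fast diffusion for every $f\in C^7$ whose resonant average is non-constant at some interior point of the segment. If $h\in C^{10}$ and $f\in C^{19}$ depends only on the angles, any two points of the segment are connected up to an error of order $\eps$.

Two questions are left open there. The first is the case $n\geq3$, for which Bounemoura and Kaloshin expected that more conditions on $f$ would be needed. The second is the assumption $\nabla h\neq0$, which they believed to be removable.

\subsubsection{More degrees of freedom}

The results we know of for $n\geq3$ restrict $h$, or $f$, or the size of the drift. Generic fast diffusion is proved in \cite{Bou16} when $h$ is linear and resonant. A generic drift of order $\sqrt\eps$ near a resonance is obtained in \cite{BK16}. In \cite{YY15}, drifting orbits are found when the direction of drift of each resonance involved is parallel to all the resonant planes involved. The closest work is that of Entov and Polterovich \cite{EP17}, who found a mechanism of drift in any dimension which is robust in the $C^0$ topology. Applied directly to a channel, it requires the minimum of $f$ on one Lagrangian cylinder to exceed its maximum on another one. This condition is open, but not dense. In the opposite direction, stability estimates for most initial actions, for a non-degenerate indefinite $h$, can be found in \cite{YL}.

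\subsubsection{Preliminary description of the results}

We answer both questions. If $h$ is analytic and constant on a rational segment, then for every $n$ the condition on $f$ used in \cite{BK14} implies fast diffusion, and nothing else is required (Theorem~\ref{analytic}). For finitely differentiable $h$ the same holds under a condition of finite type (Theorem~\ref{main}). In particular, the theorem of \cite{BK14} holds with $h$ and $f$ of class $C^1$. Prescribed points of the channel can be connected, for every $n$, as long as finitely many resonances are avoided (Theorem~\ref{long}).

On the other hand, for $h$ of class $C^\infty$ the assumption $\nabla h\neq0$ cannot simply be dropped, even for $n=2$. There is also a polynomial $h$ which has fast diffusion for some perturbations, and for no perturbation in a certain open set (Theorem~\ref{counter}).

\subsubsection{Heuristic description of the proof}

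The orbit of \cite{BK14} stays $\eps$-close to the channel, which keeps the resonant angle slow. For $n\geq3$ the channel usually meets a dense set of other resonances. Crossing one of them typically changes the transverse actions by an amount of order $\sqrt\eps$, and then the resonant angle is no longer slow. So we do not try to follow a given orbit.

Instead we construct two Lagrangian submanifolds, called walls, on which $\eps^{-1}H$ is close to two different constants. This needs averaging only in the $C^0$ sense and with a fixed accuracy, so only finitely many harmonics matter. If the frequency is degenerate along the channel, we place the walls slightly off the channel, at distances given by different powers of $\eps$ in different directions. A minimax argument then turns the gap between the two constants into a lower bound for the drift of some orbit.

The idea that a Hamiltonian which separates two Lagrangian walls must have a drifting orbit is due to Buhovsky, Entov and Polterovich (\cite{BEP12}, \cite{EP17}); related statements on rotation vectors are in \cite{Pol14} and \cite{Vic14}. We quote their theorem to prove Theorem~\ref{long}. For the first two theorems we need a variant, which we prove from scratch using a discrete action in the spirit of \cite{Cha84} and minimax values in the spirit of \cite{Vit92}. The choice of the powers of $\eps$ imitates the construction of Catlin's multitype \cite{Cat84}.

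\subsubsection{Prospects}

For $n\geq3$ our orbits begin and end at a distance from the channel which tends to zero with $\eps$, but we do not prove this at intermediate times. We also do not characterize all the analytic $h$ for which fast diffusion is generic. Theorem~\ref{counter} shows that the obvious candidate for such a characterization is wrong.

\subsection{Main results}

\subsubsection{Geometric assumptions}

A linear subspace of $\R^n$ is \emph{rational} if it is spanned by integer vectors. Let $V\neq\{0\}$ be a rational subspace, $I^*\in B$ and $1\leq r\leq\infty$. We will use the following conditions.

\bigskip

$(A)$ The restriction of $h$ to $L=I^*+V$ is constant near $I^*$.

\bigskip

$(F_r)$ The function $h$ is $C^r$, and for every $\ell\in\Z^n\setminus V$ there is an integer $1\leq j\leq r$ such that the $j$-th derivative of $t\mapsto h(I^*+t\ell)$ at $t=0$ is non-zero.

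\bigskip

Condition $(F_1)$ says that all the resonances of $\nabla h(I^*)$ lie in $V$. If $n=2$, $V$ is a line and $(A)$ holds, it just says that $\nabla h(I^*)\neq0$. Condition $(F_\infty)$ only excludes that $h$ be infinitely flat in a rational direction outside $V$.

\subsubsection{Regularity and genericity assumptions}

Unless more is specified, $h$ and $f$ are of class $C^1$ up to the boundary of $B$. A solution is a $C^1$ curve satisfying Hamilton's equations; uniqueness is never used. We write $|\cdot|$ for the Euclidean norm.

Let $f_V$ be the average of $f$ over the translations of $\theta$ by the subtorus $V^\perp/(V^\perp\cap\Z^n)$. It retains the harmonics of $f$ which belong to $V$. For a non-trivial segment $S\subset B$ whose direction is a rational line $V$, let
\[ \mathcal F(S)=\{f \;|\; f_V(\cdot,I^*)\text{ is non-constant for some }I^*\in S\}. \]
For $n=2$ this is the condition of \cite{BK14}. The complement of $\mathcal F(S)$ is a closed linear subspace of infinite codimension. Hence $\mathcal F(S)$ is open and dense in $C^s$ for every $1\leq s\leq\infty$, and also in the usual Banach spaces of analytic functions.

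\subsubsection{Statements}

\begin{theorem}\label{analytic}
Let $n\geq2$, and let $h$ be real-analytic and constant on a segment $S$ with rational direction. For every $f\in\mathcal F(S)$ of class $C^1$ there are $c,\delta,\eps_0>0$ such that, for all $0<\eps\leq\eps_0$, the system $H=h+\eps f$ has a solution with
\[ |I(\delta\eps^{-1})-I(0)|\geq c. \]
\end{theorem}

This will be deduced from the following quantitative statement.

\begin{theorem}\label{main}
Let $h$ satisfy $(A)$ and $(F_r)$, let $f$ be $C^1$, and assume that
\[ \lambda=\max_{\theta\in\T^n}|\partial_\theta f_V(\theta,I^*)|>0. \]
For every $0<\eta<\lambda$ there are $I^\circ\in L$ and $c,w,\delta_0,\eps_0>0$ with the following property. For $0<\eps\leq\eps_0$, $0<\delta\leq\delta_0$ and $\tau=\delta\eps^{-1}$, the system $H=h+\eps f$ has a solution such that $|I(t)-I^*|\leq\eta$ on $[0,\tau]$ and
\[ |I(0)-I^\circ|\leq c\eps^w,\qquad d(I(\tau),L)\leq c\eps^w,\qquad |I(\tau)-I(0)|\geq(\lambda-\eta)\delta-c\eps^w. \]
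If $r$ is finite, one can take $w=1/r$. If $r=1$, one can take $I(0)=I^\circ=I^*$, and the constant $\lambda$ is optimal: for $\delta$ small and then $\eps$ small, every solution with $I(0)=I^*$ satisfies $|I(\tau)-I(0)|\leq(\lambda+\eta)\delta$.
\end{theorem}

In the next statement the drift is long, so we take $\R^n$ as the space of actions.

\begin{theorem}\label{long}
Let $h\in C^1(\R^n)$ be constant on a compact segment $S$ with rational direction $V$. Let $f\in C^1(\T^n\times\R^n)$ have bounded $\partial_\theta f$, and assume that for some $\theta^0,\theta^1\in\T^n$,
\[ \Delta=\min_{I\in S}f_V(\theta^1,I)-\max_{I\in S}f_V(\theta^0,I)>0. \]
There is a finite set $\cK\subset\Z^n\setminus V$, depending only on $f$ and $S$, with the following property. Let $I'\neq I''$ be points of $S$ such that $\ell\cdot\nabla h$ does not vanish on $[I',I'']$ for any $\ell\in\cK$. Then there is $c>0$ such that, for all small $\eps$, some solution of $H$ satisfies
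\[ |I(0)-I'|\leq c\eps,\qquad|I(\tau)-I''|\leq c\eps,\qquad 0<\tau\leq\frac{2|I''-I'|}{\Delta\,\eps}. \]
\end{theorem}

For the negative results, let $\mathcal D(\eps,T)$ be the supremum of $|I(t)-I(0)|$ over all $0\leq t\leq T\eps^{-1}$ and all solutions of $H$ in $\T^n\times B$ defined on $[0,t]$.

\begin{theorem}\label{counter}
Let $n=2$. There are a ball $B$ centred at the origin and a $C^2$ neighbourhood $\mathcal U$ of the function $I_2+\cos2\pi\theta_2$ such that the following hold.
\begin{itemize}
\item[(i)] There are $h\in C^\infty(\bar B)$, vanishing on $\{I_2=0\}$, and a sequence $\eps_j\to0$ such that $\mathcal D(\eps_j,T)\to0$ for all $f\in\mathcal U$ and $T>0$.
\item[(ii)] For $h(I)=(I_2+I_1/\sqrt2)^3$, we have $\mathcal D(\eps,T)\to0$ as $\eps\to0$ for all $f\in\mathcal U$ and $T>0$.
\end{itemize}
\end{theorem}

\subsubsection{Comments}

For $n=2$, $\dim V=1$ and $r=1$, conservation of energy keeps the solution of Theorem~\ref{main} at a distance $O(\eps)$ from $L$ on the whole interval $[0,\tau]$, provided $\eta$ is small. So we recover the first theorem of \cite{BK14}, with $C^1$ data and the optimal speed. The hypothesis on $f$ in Theorem~\ref{long} is $C^0$-open, and it holds for every $f\in\mathcal F(S)$ which depends only on the angles. The condition on $\cK$ is automatic if $n=2$ and $\nabla h\neq0$ on $S$. If $h$ is analytic and satisfies $(F_1)$ at one point of $S$, it only removes finitely many points from $S$.

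Theorem~\ref{analytic} applies, on any ball containing the origin, to every quadratic form with a rational isotropic vector. By Meyer's theorem \cite[Chapter IV]{Ser73}, this includes \emph{every} indefinite quadratic form with rational coefficients in $n\geq5$ variables.

The polynomial of Theorem~\ref{counter}(ii) has a line of critical points, so it is not rationally steep. It does have fast diffusion for special perturbations: if $f=f(\theta)$ and $\nabla f(\theta^*)=(\sqrt2,-1)$, then $\theta(t)=\theta^*$, $I(t)=-\eps t(\sqrt2,-1)$ is a solution.

\section{Proof of Theorems~\ref{analytic}, \ref{main} and~\ref{long}}

After some reductions in \S\ref{s21}, we construct the walls in \S\ref{s22}, and we show in \S\ref{s23} that they force a drift. The theorems are proved in \S\ref{s24}.

\subsection{Preliminary reductions}\label{s21}

Let $d=\dim V$ and $m=n-d$. Choose $M\in GL_n(\Z)$ whose first $d$ columns generate $V\cap\Z^n$, and use the symplectic coordinates
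\[ I=I^*+M(y,J),\qquad(x,\phi)={}^tM\theta,\qquad (x,y)\in\T^d\times\R^d,\quad(\phi,J)\in\T^m\times\R^m. \]
If $m=0$, the variables $\phi$ and $J$ are to be omitted. After subtracting a constant, $(A)$ reads $h(y,0)=0$ for small $y$. The restriction of $f_V$ to $\T^n\times L$ becomes
\[ \bar f(x,y)=\int_{\T^m}f(x,\phi,y,0)\,d\phi. \]
We also rescale time and work with
\[ G=\eps^{-1}h+f. \]
Solutions of $G$ on $[0,T]$ correspond to solutions of $H$ on $[0,T\eps^{-1}]$, and their actions are Lipschitz uniformly in $\eps$.

\subsection{Construction of the walls}\label{s22}

\subsubsection{A weighted scaling}

Given a basis $(e_i)$ of $\R^m$ and positive weights $w_i$, define the linear map $\Lambda_t$, for $t>0$, by $\Lambda_te_i=t^{w_i}e_i$. For $\ell=\sum\ell_ie_i\neq0$, set
\[ w(\ell)=\max\{w_i\;|\;\ell_i\neq0\},\qquad \ell^\flat=\sum_{w_i=w(\ell)}\ell_ie_i=\lim_{t\to0}t^{w(\ell)}\Lambda_t^{-1}\ell. \]
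We write $\partial_v$ for the derivative along a vector $v\in\R^m$.

\begin{lemma}\label{scaling}
Let $r$ be finite, let $h$ be $C^r$ near the origin with $h(y,0)=0$, and let $\cK\subset\R^m\setminus\{0\}$ be finite. Assume that for each $\ell\in\cK$ there is $1\leq j\leq r$ with $\partial_\ell^jh(0,0)\neq0$. Then every neighbourhood of $0$ in $\R^d$ contains a non-empty open set $U$ such that, for a suitable basis and suitable weights $w_i\in[1/r,1]$:
\begin{itemize}
\item[(a)] $t^{-1}h(y,\Lambda_tz)\to P_y(z)$ as $t\to0$, locally uniformly on $U\times\R^m$, where $P_y$ is a polynomial depending continuously on $y$;
\item[(b)] the polynomial $\partial_{\ell^\flat}P_y$ is non-zero for all $y\in U$ and $\ell\in\cK$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $p_y$ be the Taylor polynomial of order $r$ of $h(y,\cdot)$ at $0$. Start with a neighbourhood $U$ of $0$ so small that $p_y$ does not vanish identically on $\R\ell$ for any $y\in U$ and $\ell\in\cK$. Say that a monomial \emph{occurs} if its coefficient in $p_y$ is not identically zero on $U$.

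We modify $U$, the basis and the weights in finitely many steps. At each stage, $Z$ denotes the span of the basis vectors of smallest weight $w$, and $P_y$ is the part of $p_y$ of weighted degree $1$. The following properties will be preserved:
\begin{itemize}
\item[(1)] the weights lie in $[1/r,1]$, and each monomial which occurs has weighted degree at least $1$;
\item[(2)] $\partial_{\ell^\flat}P_y\neq0$ for all $y\in U$ and $\ell\in\cK\setminus Z$.
\end{itemize}
They hold at the start, with all weights equal to $1$ and $Z=\R^m$.

Here is one step. Shrink $U$ so that, for each $\ell\in\cK\cap Z$, the polynomial $\partial_\ell P_y$ is either zero for all $y\in U$ or non-zero for all $y\in U$. Let $Z'$ be the span of the vectors $\ell$ of the first kind. If $Z'=\{0\}$ we stop. Otherwise, change the basis of $Z$ so that it contains a basis of $Z'$. This affects neither (1) nor (2), and now $P_y$ does not involve the variables of $Z'$.

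Consider the monomials which occur and have degree $q\geq1$ in the variables of $Z'$. If $a$ is the weighted degree of such a monomial in the other variables, then $a+qw>1$. Since $Z'$ contains an element of $\cK$, one of these monomials has $a=0$. So the largest value $w'$ of $(1-a)/q$ satisfies $1/r\leq w'<w$. Give the weight $w'$ to the basis of $Z'$. Then (1) still holds, and the new polynomial $P'_y$ is the sum of $P_y$ and of monomials involving the variables of $Z'$, at least one of which occurs. Shrink $U$ so that the coefficient of this monomial never vanishes.

For $\ell\in\cK\setminus Z$, the vector $\ell^\flat$ has not changed. For $\ell\in\cK\cap(Z\setminus Z')$, the new $\ell^\flat$ is congruent to $\ell$ modulo $Z'$, so that $\partial_{\ell^\flat}P_y=\partial_\ell P_y\neq0$. In both cases $\ell^\flat$ has no component along $Z'$, so setting the variables of $Z'$ to zero in $\partial_{\ell^\flat}P'_y$ gives $\partial_{\ell^\flat}P_y\neq0$. This is (2) for $P'_y$ and $Z'$.

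Since $P_y'$ does depend on the variables of $Z'$ for every $y\in U$, each step after the first lowers $\dim Z$. So the process stops. At that point (b) holds, by (2) and because $\ell^\flat=\ell$ for $\ell\in Z$. Finally (a) follows from (1), since $h(y,J)-p_y(J)=o(|J|^r)$ locally uniformly in $y$, and $\Lambda_tz=O(t^{1/r})$.
\end{proof}

\subsubsection{The walls}

For $x_*\in\R^d$, $J_0\in\R^m$ and $u\in C^\infty(\T^m)$, we define the wall
\[ W(x_*,J_0,u)=\{(x,\phi,y,J)\;|\;x=x_*\bmod\Z^d,\ J=J_0+\nabla u(\phi)\}. \]

\begin{proposition}\label{walls}
Assume $(A)$ and $(F_r)$. Let $x_0,x_1\in\R^d$, let $\kappa>0$ and let $U_0$ be a neighbourhood of $0$ in $\R^d$. There are a closed ball $Y\subset U_0$ with centre $y^\circ$, and constants $E\in\R$ and $w>0$, such that for every small $\eps$ one can find $J_0\in\R^m$ and $u_0,u_1\in C^\infty(\T^m)$ with $|J_0|+|u_0|_{C^1}+|u_1|_{C^1}=O(\eps^w)$ and
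\[ |G-E-\bar f(x_i,0)|<\kappa\quad\text{on }W(x_i,J_0,u_i)\cap\{y\in Y\},\qquad i=0,1. \]
If $r$ is finite one can take $w=1/r$, and if $r=1$ one can take $y^\circ=0$ and $J_0=0$.
\end{proposition}

\begin{proof}
Choose real trigonometric polynomials $g_0,g_1$ with zero mean, and shrink $U_0$, so that
\begin{equation}\label{approx}
|f(x_i,\phi,y,0)-\bar f(x_i,0)-g_i(\phi)|<\kappa/3,\qquad\phi\in\T^m,\ y\in U_0.
\end{equation}
Write $g_i=\sum_{\ell\in\cK}g_{i,\ell}e^{2\pi\mathrm i\ell\cdot\phi}$, with $\cK=-\cK\subset\Z^m\setminus\{0\}$ finite. If $r=\infty$, replace $r$ by a finite order which suffices for all $\ell\in\cK$. Apply Lemma~\ref{scaling} inside $U_0$. Pick $y^\circ\in U$, and then $z^\circ\in\R^m$ such that
\[ \alpha_\ell=\partial_{\ell^\flat}P_{y^\circ}(z^\circ)\neq0\qquad\text{for all }\ell\in\cK. \]
If $r=1$, we simply take all weights equal to $1$, $P_y(z)=\partial_Jh(y,0)\cdot z$, $y^\circ=0$ and $z^\circ=0$.

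Let $A$ be a large constant and $t=A\eps$. Define
\[ J_0=\Lambda_tz^\circ,\qquad u_i(\phi)=-\frac1A\sum_{\ell\in\cK}\frac{t^{w(\ell)}g_{i,\ell}}{2\pi\mathrm i\,\alpha_\ell}e^{2\pi\mathrm i\ell\cdot\phi},\qquad v_i(\phi)=-\sum_{\ell\in\cK}\frac{g_{i,\ell}}{\alpha_\ell}e^{2\pi\mathrm i\ell\cdot\phi}\,\ell^\flat. \]
These are real, since $\alpha_{-\ell}=-\alpha_\ell$, and $J_0$, $u_i$, $\nabla u_i$ are $O(\eps^{1/r})$. As $\eps\to0$ we have $\Lambda_t^{-1}\nabla u_i\to v_i/A$, and therefore
\begin{equation}\label{limit}
\eps^{-1}h(y,J_0+\nabla u_i(\phi))\longrightarrow A\,P_y\big(z^\circ+v_i(\phi)/A\big),
\end{equation}
uniformly for $\phi\in\T^m$ and $y$ near $y^\circ$. Now $v_i$ does not depend on $A$, and $dP_{y^\circ}(z^\circ)v_i=-g_i$. So at $y=y^\circ$ the right-hand side of \eqref{limit} equals $E-g_i(\phi)+O(1/A)$, where $E=AP_{y^\circ}(z^\circ)$. We fix $A$ large, and then $Y$ small, so that it differs from $E-g_i$ by less than $\kappa/3$ for $y\in Y$. The claim follows from \eqref{approx}, \eqref{limit} and the continuity of $f$.
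\end{proof}

\subsection{From walls to drifting orbits}\label{s23}

The next statement contains no small parameter, and its conclusion does not depend on the size of the derivatives of the Hamiltonian. We write $\osc u=\max u-\min u$.

\begin{proposition}\label{drift}
Let $G\in C^1(\T^n\times\R^n)$ have compact support. Let $I_0=(y_0,J_0)$, $T>0$, and let $Y\subset\R^d$ be a compact set such that every solution of $G$ with $I(0)=I_0$ satisfies $y(t)\in Y$ on $[0,T]$. Given $x_0,x_1\in\R^d$ and $u_0,u_1\in C^\infty(\T^m)$, set
\[ x_s=(1-s)x_0+sx_1,\qquad u_s=(1-s)u_0+su_1,\qquad W_s=W(x_s,J_0,u_s). \]
Assume that $G<a$ on $W_0\cap\{y\in Y\}$ and $G>b$ on $W_1\cap\{y\in Y\}$. Then there is a solution with $I(0)=I_0$ which at time $T$ lies on $W_s$ for some $s\in[0,1]$, and which satisfies
\[ (x_0-x_1)\cdot(y(T)-y_0)\geq(b-a)T-\osc(u_0-u_1). \]
\end{proposition}

\begin{proof}
By a translation we may assume $I_0=0$. Lift $x$ to $\R^d$ and use the canonical coordinates $q=(y,\phi)$, $p=(-x,J)$. The graph of the differential of $S_s(q)=-x_s\cdot y+u_s(\phi)$ is a lift of $W_s$.

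\emph{The discrete action.} Let $N\geq1$. For a $C^1$ Hamiltonian $G'$ with bounded gradient, set
\[ \cA[G',s]=\sum_{i=0}^{N-1}\Big(p_i\cdot(q_{i+1}-q_i)-\frac TNG'(q_i,p_i)\Big)-S_s(q_N),\qquad q_0=(0,\phi_0). \]
The variables are $\phi_0\in\T^m$ and $\xi=(p_i,q_{i+1}-q_i)_{0\leq i<N}\in\R^{2nN}$. This function is the sum of a fixed non-degenerate quadratic form in $\xi$ and a function with bounded gradient. So Lemma~\ref{minimax} gives it a minimax value $c_N[G',s]$.

At a critical point,
\[ q_{i+1}-q_i=\tfrac TN\partial_pG'(q_i,p_i)\quad(0\leq i<N),\qquad p_i-p_{i-1}=-\tfrac TN\partial_qG'(q_i,p_i)\quad(1\leq i<N). \]
Moreover $p_{N-1}=\nabla S_s(q_N)$, and the $J$-component of $p_0$ is $-\frac TN\partial_\phi G'(q_0,p_0)$. Let $N\to\infty$, with $s\in[0,1]$ and with $G'$ ranging over the multiples, by factors in $[0,1]$, of a fixed Hamiltonian. By Ascoli's theorem, any sequence of critical points, seen as polygonal curves on $[0,T]$, has a subsequence which converges uniformly. The limit is a solution of the limiting Hamiltonian, which starts on $\{I=0\}$ and ends on the limiting wall $W_s$.

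\emph{Comparison on the walls.} Choose $b'>b$ such that $G>b'$ on $W_1\cap\{y\in Y\}$. Choose a smooth function $\beta$ with $\beta(t)\leq t$, $0\leq\beta'\leq1$ and $\beta=b$ on $[b',\infty)$, and let $G^+=\beta\circ G$.

Let $\mu\in[0,1]$. Along a solution of $\mu G^+$ the function $G$ is constant, so this solution is a solution of $G$ run at a constant speed in $[0,1]$. If it starts on $\{I=0\}$ and ends on $W_1$ at time $T$, it therefore ends in $W_1\cap\{y\in Y\}$, and $G^+=b$ along it. It follows that
\[ \cA[G^+,1]-\cA[0,1]=-\frac TN\sum_iG^+(q_i,p_i)\longrightarrow-bT \]
as $N\to\infty$, uniformly over the critical points of all the functions $\cA[\mu G^+,1]$. Since $G\geq G^+$, Lemma~\ref{minimax} gives
\[ c_N[G,1]\leq c_N[G^+,1]=c_N[0,1]-bT+o(1). \]
The same argument, with $\beta(t)\geq t$ and $\beta=a$ on a half-line $(-\infty,a']$ containing the values of $G$ on $W_0\cap\{y\in Y\}$, gives
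\[ c_N[G,0]\geq c_N[0,0]-aT-o(1). \]

\emph{Conclusion.} For every $G'$,
\begin{equation}\label{difference}
\cA[G',1]-\cA[G',0]=(x_1-x_0)\cdot y_N+(u_0-u_1)(\phi_N).
\end{equation}
When $G'=0$, all critical points have $y_N=0$. So Lemma~\ref{minimax} gives $c_N[0,1]-c_N[0,0]\leq\max(u_0-u_1)$, and hence
\[ c_N[G,1]-c_N[G,0]\leq-(b-a)T+\max(u_0-u_1)+o(1). \]
By Lemma~\ref{minimax} and \eqref{difference} again, some $\cA[G,s]$ has a critical point at which
\[ (x_0-x_1)\cdot y_N\geq(b-a)T-\osc(u_0-u_1)-o(1). \]
A limit of these critical points is the required solution.
\end{proof}

\subsection{End of the proofs}\label{s24}

\begin{proof}[Proof of Theorem~\ref{main}]
Multiply $h$ and $f$ by a cut-off function of the actions which equals $1$ near $I^*$, so that $G$ has compact support. Let $v\in V$ be a value of $-\partial_\theta f_V(\cdot,I^*)$ with $|v|=\lambda$. In the coordinates of \S\ref{s21}, the restriction to $V$ of the scalar product with $v/\lambda$ is a linear form $y\mapsto e\cdot y$. So there is $x_1$ such that $-e\cdot\partial_x\bar f(x_1,0)=\lambda$. Fix $\sigma>0$ so small that $x_0=x_1+\sigma e$ satisfies
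\[ \bar f(x_1,0)-\bar f(x_0,0)\geq\sigma(\lambda-\eta/2). \]
Apply Proposition~\ref{walls} with $\kappa=\sigma\eta/4$ and a small $U_0$. Set $I^\circ=(y^\circ,0)$, $I_0=(y^\circ,J_0)$ and
\[ a=E+\bar f(x_0,0)+\kappa,\qquad b=E+\bar f(x_1,0)-\kappa, \]
so that $b-a\geq\sigma(\lambda-\eta)$.

The actions are Lipschitz uniformly in $\eps$. So there is $\delta_0>0$ such that, for small $\eps$ and up to time $\delta_0$, all solutions with $I(0)=I_0$ satisfy $y\in Y$, stay $\eta$-close to $I^*$, and stay where the cut-off equals $1$. Proposition~\ref{drift} with $T=\delta\leq\delta_0$ gives such a solution with
\[ J(\delta)=O(\eps^w),\qquad e\cdot(y(\delta)-y^\circ)\geq(\lambda-\eta)\delta-O(\eps^w). \]
As $J(0)=O(\eps^w)$ too, the required estimates follow on returning to the original coordinates and time. The optimality of $\lambda$ for $r=1$ follows from Lemma~\ref{speed}, applied with $\eta/2$.
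\end{proof}

\begin{proof}[Proof of Theorem~\ref{analytic}]
Let $V$ be the direction of $S$, and let $I^*\in S$ be such that $f_V(\cdot,I^*)$ is non-constant. Let $V'\supseteq V$ be a rational subspace of maximal dimension such that $h$ is constant on $L'=(I^*+V')\cap B$.

For $\ell\in\Z^n\setminus V'$, consider the closed set of points of $L'$ at which all the derivatives of $h$ along $\ell$ vanish. If it had interior points in $L'$, then by analyticity $h$ would be constant on $(I^*+V'+\R\ell)\cap B$, against the choice of $V'$. By Baire's theorem, conditions $(A)$ and $(F_\infty)$ hold for $V'$ at a dense set of points of $L'$.

Since $f_V$ is an average of translates of $f_{V'}$, the function $f_{V'}(\cdot,I)$ is non-constant at $I=I^*$, and hence for all $I$ close to $I^*$. So Theorem~\ref{main} applies at one of these points.
\end{proof}

For Theorem~\ref{long} we use the following result of Buhovsky, Entov and Polterovich. It is the stable interlinking of a quadrilateral in the cylinder; see \cite{BEP12} and the prototype example in \cite[\S1.2]{EP17}.

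\begin{theorem}[\cite{BEP12}, \cite{EP17}]\label{tetragon}
Let $d=1$, $x_1<x_0<x_1+1$ and $y'<y''$. Set $Q_i=\{x=x_i,\ y'\leq y\leq y'',\ J=0\}$. If $G'$ is smooth with compact support and $\Delta'=\min_{Q_1}G'-\max_{Q_0}G'>0$, then some solution of $G'$ goes from $\{y=y',\,J=0\}$ to $\{y=y'',\,J=0\}$ in a time at most $(x_0-x_1)(y''-y')/\Delta'$.
\end{theorem}

By approximation and Ascoli's theorem, this remains true when $G'$ is only $C^1$.

\begin{proof}[Proof of Theorem~\ref{long}]
Use the coordinates of \S\ref{s21}, and let $x_i$ be the $x$-coordinate of $\theta^i$. By Fej\'er's theorem, there are trigonometric polynomials $g_i(\phi,y)$ in $\phi$, with zero mean and continuous coefficients, which are $\Delta/10$-close to $f(x_i,\phi,y,0)-\bar f(x_i,y)$ for $(y,0)\in S$. Their frequencies form the set $\cK$.

Write $I'=(y',0)$ and $I''=(y'',0)$. Replacing $(x,y)$ by $(-x,-y)$ if necessary, we may assume $y'<y''$, and we choose lifts with $x_1<x_0<x_1+1$. Note that $y''-y'\leq|I''-I'|$. Cut off $h$ and $f$ outside a large ball in the space of actions. As $\partial_\theta f$ is bounded, this does not affect the solutions which start near $I'$ during the time under consideration.

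Let $\omega(y)=\partial_Jh(y,0)$. We divide the Fourier coefficients of $-g_i$ by $2\pi\mathrm i\,\ell\cdot\omega(y)$, which does not vanish on $[y',y'']$, and approximate the quotients by smooth functions. This gives smooth real functions $u_i(\phi,y)$ with compact support such that
\[ |\omega(y)\cdot\partial_\phi u_i+g_i|<\Delta/10,\qquad y'\leq y\leq y''. \]
Let $\chi(x,\phi,y)$ be a smooth function with bounded derivatives which equals $u_i$ for $x$ near $x_i$, and let $\Phi$ be its Hamiltonian flow at time $-\eps$. Then $\Phi-\mathrm{Id}=O(\eps)$, and for small $\eps$
\[ \Phi(x_i,\phi,y,0)=(x_i-\eps\partial_yu_i,\ \phi,\ y,\ \eps\partial_\phi u_i). \]
On $Q_i$ we therefore have $G\circ\Phi=\omega\cdot\partial_\phi u_i+f(x_i,\phi,y,0)+o(1)$, which differs from $\bar f(x_i,y)$ by at most $\Delta/5+o(1)$. So Theorem~\ref{tetragon} applies to $G'=G\circ\Phi$ with $\Delta'\geq\Delta/2$. The image under $\Phi$ of the solution it provides has the required properties.
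\end{proof}

\section{Proof of Theorem~\ref{counter}}

\subsection{Preliminary estimates}\label{s31}

We write $(x,\phi,y,J)=(\theta_1,\theta_2,I_1,I_2)$, and subscripts denote partial derivatives. We work with $G=K+f$, where $K=\eps^{-1}h$. Along a solution of energy $E$ we have $K=E-f$, so the oscillation of $K$ is bounded. The letters $c$ and $C$ denote positive constants independent of $\eps$.

Let $\mathcal U$ be the $C^2$ ball of radius $\eta_0$ around $J+\cos2\pi\phi$, where $\eta_0$ is a small absolute constant. Both examples will satisfy $|K_y|\leq K_J$. So along any solution
\[ \dot\phi\geq K_J+\tfrac12,\qquad|\dot x|+|\dot y|+|\dot J|\leq C\dot\phi. \]
A \emph{turn} is a maximal interval of time during which a lift of $\phi$ stays between two consecutive integers. For $|\nu|\leq1$, the function $z=J+\nu y$ satisfies
\[ \dot z=2\pi\sin2\pi\phi+O(\eta_0),\qquad\ddot z=\big(4\pi^2\cos2\pi\phi+O(\eta_0)\big)\dot\phi. \]
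Each turn is thus a union of at most five intervals, on each of which either $|\dot z|\geq1$ or $|\ddot z|\geq1$. In particular $z$ has a bounded number of intervals of monotonicity in a turn. Hence, within one turn, for $0<\rho\leq1$ and $\delta>0$,
\begin{equation}\label{turn}
\mathrm{Leb}\{t\;|\;|z|\leq\rho\}\leq C\sqrt\rho,\qquad\mathrm{Leb}\{t\;|\;|z|\leq\rho,\ |\dot z|\geq\delta\}\leq C\rho/\delta.
\end{equation}

\subsection{The smooth example}

The level curves of our function $h$ will oscillate on both sides of the channel, with a wavelength which tends to zero as one approaches it. This creates an adiabatic invariant which blocks the channel.

\subsubsection{Construction of $h$}

Let $s_j=10^j$ for $j\geq1$. Let $p$ be $1$ plus the convolution of the distance to $\bigcup_j[s_j/2-1,3s_j+1]$ with a smooth probability density supported in $[-1,1]$. Then $p\geq1$, $p=1$ on $[s_j/2,3s_j]$, and all the derivatives of $p$ of positive order are bounded. Moreover $\psi(s)=\int_0^sp\geq cs^2$ for large $s$, because of the gaps between $3s_j+1$ and $5s_j-1$. For small $\zeta\neq0$ and $|y|\leq1$, set $s=\log(1/|\zeta|)$ and
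\[ g(\zeta)=\sgn(\zeta)e^{-\psi(s)},\qquad N(\zeta)=\sqrt s,\qquad\Gamma(y,\zeta)=\zeta+\tfrac12|\zeta|\sin(N(\zeta)y), \]
with $g(0)=\Gamma(y,0)=0$. The function $g$ is smooth, increasing and flat at $0$, and $\zeta g'(\zeta)=p(s)g(\zeta)$. We have
\[ \Gamma_\zeta=1+\tfrac12\sgn(\zeta)\sin(Ny)+O(1/N)\in[\tfrac14,2],\qquad\Gamma_y=\tfrac12|\zeta|N\cos(Ny)\in[-1,1]. \]
So, near the closure of a small ball $B$ centred at the origin, the equation $J=\Gamma(y,\zeta)$ defines a continuous function $\zeta(y,J)$ with $|\zeta|/2\leq|J|\leq2|\zeta|$. It is smooth for $J\neq0$, and each of its derivatives is bounded by a power of $1/|J|$. Therefore
\[ h(y,J)=g(\zeta(y,J)) \]
is $C^\infty$ and vanishes on $\{J=0\}$. For $J\neq0$,
\begin{equation}\label{freq}
K_J=\frac{g'(\zeta)}{\eps\Gamma_\zeta},\qquad K_y=-\Gamma_yK_J.
\end{equation}
Finally let $r_j=e^{-s_j}$ and $\eps_j=g(r_j)$. For $\eps=\eps_j$,
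\begin{equation}\label{linear}
K=\zeta/r_j\qquad\text{when }r_j^3\leq|\zeta|\leq r_j^{1/2}.
\end{equation}

\subsubsection{Absence of fast diffusion}

\begin{proof}[Proof of Theorem~\ref{counter}(i)]
Suppose that, along a subsequence of $(\eps_j)$, there are solutions of $G$ whose actions move by at least $c$ in a time at most $T$. We pass to further subsequences without comment. Since $g(\zeta)$ varies by $O(\eps_j)$, the functions $\zeta(t)$ converge uniformly to a constant $\zeta_\infty$. As $J=\Gamma(y,\zeta)$, the variation of $y$ is then bounded from below.

Assume first that $\zeta_\infty\neq0$. The actions converge to a Lipschitz curve in the level set $\{\zeta=\zeta_\infty\}$. On this set $\nabla h$ is a non-zero multiple of $(-\Gamma_y,1)$, so it is non-resonant except for countably many values of $y$. By Lemma~\ref{speed} with $V=\{0\}$, the limit of $y(t)$ has zero derivative whenever it is outside this countable set. The derivative of a Lipschitz function also vanishes almost everywhere on each of its level sets. So this limit is constant, which is a contradiction.

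Hence $\zeta_\infty=0$. Let $E_j$ be the energy of the $j$-th solution. There are two cases: either $|E_j|\to\infty$, and we set $r=|\zeta(0)|$; or $E_j\to E\in\R$, and we set $r=r_j$. In both cases
\[ N_*=N(r)\to\infty,\qquad\omega=rN_*\to0. \]
The solution crosses at least $cN_*$ of the disjoint strips $\{|N_*y-2\pi i|\leq1\}$, $i\in\Z$. So it crosses one of them in a time at most $C/N_*$. From now on we keep only this crossing. During it, $Y=N_*y-2\pi i$ stays in $[-1,1]$ and goes from one endpoint to the other. The actions converge to a point $I_\infty=(y_\infty,0)$, and we set $F=f(\cdot,I_\infty)$.

\medskip

\emph{First case: $|E_j|\to\infty$.} Then $g(\zeta(t))/g(\zeta(0))\to1$. So $\zeta$ has a constant sign $\pm$, and $s$ varies by $o(1)$ because $\psi'\geq1$. Hence $|\zeta|/r\to1$, $g'(\zeta)/g'(r)\to1$ and $N(\zeta)-N_*\to0$. Use the time $t'=N_*t$, which ranges over an interval of bounded length, and set
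\[ \Omega=\frac{g'(r)}{\eps_jN_*},\qquad b=\big(1\pm\tfrac12\sin Y\big)^{-1}. \]
We have $\Omega\omega=rg'(r)/\eps_j\geq g(r)/\eps_j\to\infty$. By \eqref{freq},
\[ \frac{d\phi}{dt'}=\Omega\,(b+o(1)),\qquad\frac{dx}{dt'}=\Omega\omega\big(-\tfrac12b\cos Y+o(1)\big),\qquad\frac{dY}{dt'}=-F_x(\theta)+o(1). \]
Since $\omega\to0$ and $\cos Y\geq\cos1$, Lemma~\ref{phase} shows that $\int e^{2\pi\mathrm ik\cdot\theta}dt'\to0$ for all $k\in\Z^2\setminus\{0\}$. As $F_x$ is continuous with zero mean, the increment of $Y$ tends to zero. This is a contradiction.

\medskip

\emph{Second case: $E_j\to E$.} Now $K$ is bounded, so $|\zeta|\leq Cr$ by \eqref{linear}. Also $K=E-F(\theta)+o(1)$. Define
\[ \Psi_0(x,Y,\phi)=E-F(x,\phi)+\tfrac12|E-F(x,\phi)|\sin Y,\qquad\Psi(x,Y)=\int_\T\Psi_0\,d\phi. \]
The function $F$ is $C^2$-close to $\cos2\pi\phi$. So, as in \eqref{turn},
\begin{equation}\label{sublevel}
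\mathrm{Leb}\{\phi\;|\;|E-F(x,\phi)|\leq\kappa\}\leq C\sqrt\kappa
\end{equation}
for all $x$ and $\kappa>0$. By dominated convergence, $\Psi$ is $C^1$ and can be differentiated under the integral sign. We claim that the increment of $\Psi$ during the crossing tends to zero.

Call the region $\{|\zeta|\leq r^3\}$ the \emph{core}. By \eqref{turn} with $\nu=0$, a turn spends a time $O(r^{3/2})$ in the core. We have $|\dot Y|\leq CN_*$ and $|\dot x|\leq|\Gamma_y|\dot\phi+C$, and $\Gamma_y=o(\omega)$ in the core. So the core contributes $o(\omega)$ to the variation of $(x,Y)$ in one turn.

Outside the core, \eqref{freq} and \eqref{linear} give $\dot\phi=(1+O(r))/(r\Gamma_\zeta)$, and so
\begin{equation}\label{slow}
\frac{dx}{d\phi}=-\Gamma_y+O(r),\qquad\frac{dY}{d\phi}=-\omega\big(\Gamma_\zeta F_x+o(1)\big).
\end{equation}
Both are $O(\omega)$. During a turn, $(x,Y)$ therefore stays within $O(\omega)$ of its initial value $(x_*,Y_*)$.

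Fix $\kappa>0$, and consider the values of $\phi$ with $|E-F(x_*,\phi)|>\kappa$. For these values and for large $j$, the solution is outside the core, $\zeta/r=E-F(x_*,\phi)+o(1)$, and $N(\zeta)-N_*\to0$. So \eqref{slow} becomes
\[ \frac{d}{d\phi}(x,Y)=\omega\,(-\partial_Y\Psi_0,\partial_x\Psi_0)(x_*,Y_*,\phi)+o(\omega). \]
By \eqref{sublevel}, the other values of $\phi$ contribute $O(\omega\sqrt\kappa)+o(\omega)$. As $\kappa$ is arbitrary, the increment of $(x,Y)$ over a complete turn is
\[ \omega\,(-\Psi_Y,\Psi_x)(x_*,Y_*)+o(\omega), \]
uniformly over all turns. The increment of $\Psi$ over a complete turn is thus $o(\omega)$.

A complete turn lasts at least $cr$, since $\dot\phi\leq C/r$ for a set of values of $\phi$ of measure at least $1/2$. So there are at most $C/(rN_*)=C/\omega$ complete turns. The two incomplete turns at the ends contribute $O(\omega)$, and the claim follows.

On the other hand, $\Psi$ differs by at most $2\eta_0$ from
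\[ E+\tfrac12\sin Y\int_\T|E-\cos2\pi\phi|\,d\phi, \]
and the last integral is at least $2/\pi$. So $\Psi(x,1)-\Psi(x',-1)\geq\frac2\pi\sin1-4\eta_0>0$ for all $x,x'$. This contradicts the claim.
\end{proof}

\subsection{The polynomial example}

\begin{proof}[Proof of Theorem~\ref{counter}(ii)]
Let $\nu=1/\sqrt2$, $z=J+\nu y$, $\partial=\partial_\phi+\nu\partial_x$ and $\sigma=\eps^{1/6}$. Then $K=z^3/\eps$, and
\begin{equation}\label{cubic}
|z|=\sigma^2|K|^{1/3},\qquad\dot\theta=3\sigma^{-2}|K|^{2/3}(\nu,1)+O(1),\qquad\dot z=-\partial f.
\end{equation}
It is enough to show that $I(\sigma)-I(0)=o(\sigma)$, uniformly over the solutions of $G$ defined on $[0,\sigma]$. Take a sequence of such solutions with $\eps\to0$. Along a subsequence, the actions converge to a point $I_\infty$, the energies converge to some $E\in[-\infty,\infty]$, and the distributions of $\theta(t)$, for $t$ uniform in $[0,\sigma]$, converge to a probability measure $\mu$ on $\T^2$. With $F=f(\cdot,I_\infty)$, we have to prove that $\int\nabla F\,d\mu=0$.

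For $\chi\in C^1(\T^2)$, integrating $\frac d{dt}\chi(\theta(t))$ and using \eqref{cubic} gives
\begin{equation}\label{invariance}
\frac1\sigma\int_0^\sigma|K|^{2/3}\,\partial\chi(\theta(t))\,dt=O(\sigma).
\end{equation}
If $E$ is infinite, we divide by $|K(0)|^{2/3}$ and find that $\mu$ is invariant under the irrational linear flow generated by $\partial$. So $\mu$ is Lebesgue measure, and we are done.

Let $E$ be finite. Then \eqref{invariance} shows in the same way that $|E-F|^{2/3}\mu=\alpha\,d\theta$ for a constant $\alpha\geq0$. For $\kappa>0$ we get
\[ \int\frac{|E-F|^{2/3}}{|E-F|^{2/3}+\kappa}\nabla F\,d\mu=\alpha\int\frac{\nabla F}{|E-F|^{2/3}+\kappa}\,d\theta=0, \]
since the last integrand is a gradient. Letting $\kappa\to0$ gives $\int_{F\neq E}\nabla F\,d\mu=0$. It remains to prove that $\mu\{F=E,\ \nabla F\neq0\}=0$.

By \eqref{cubic} there are at most $C/\sigma$ turns. By \eqref{turn}, the proportion of time during which $|K|\leq\kappa$ and $|\dot z|\geq\delta$ is then at most $C\kappa^{1/3}/\delta$. Passing to the limit, and letting $\kappa\to0$ and then $\delta\to0$, we find $\mu\{F=E,\ \partial F\neq0\}=0$.

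Now let $\theta^*$ be a point at which $F=E$, $\partial F=0$ and $\nabla F\neq0$. Since $f\in\mathcal U$, we have $\partial^2F(\theta^*)\neq0$, so $(F,\partial F)$ is a local diffeomorphism at $\theta^*$. Such points are therefore isolated, and it suffices to show that $\mu\{\theta^*\}=0$.

Let $O$ be a small neighbourhood of $\theta^*$ and $R(t)=\max(|K|,|\dot z|)$. The maps $(f,\partial f)(\cdot,I(0))$ converge to $(F,\partial F)$ in $C^1$, so they are uniformly bi-Lipschitz on $O$. The actions vary by $O(\sigma)$. Hence, for $\sigma\leq\delta\leq1$, the points $\theta(t)\in O$ with $R(t)\leq2\delta$ form a set of diameter at most $C\delta$. The lifts along the solution of two such points differ by $(q',q)+O(\delta)$, with $(q',q)\in\Z^2$. By \eqref{cubic}, $x-\nu\phi$ varies by $O(\sigma)$, so $|q'-\nu q|\leq C\delta$. As $\nu$ is a quadratic irrational, either $q=0$ or $|q|\geq c/\delta$. These points therefore occur in at most $C\delta/\sigma$ turns.

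In one turn, the time during which $\delta\leq R\leq2\delta$ is at most $C\sigma^2\delta^{-2/3}$. Indeed, where $|K|\geq\delta$ we have $\dot\phi\geq\sigma^{-2}\delta^{2/3}$; elsewhere $|z|\leq\sigma^2\delta^{1/3}$ and $|\dot z|\geq\delta$, and \eqref{turn} applies. The time in one turn during which $R\leq\sigma$ is at most $C\sigma^{7/6}$, by \eqref{turn} with $\rho=\sigma^{7/3}$. Summing over dyadic scales, the proportion of time during which $\theta\in O$ and $R\leq\delta$ is at most
\[ C\sigma^{1/6}+C\sum_{i\geq0,\ 2^i\sigma\leq\delta}(2^i\sigma)^{1/3}\leq C\sigma^{1/6}+C\delta^{1/3}. \]
Thus $\mu\{\theta^*\}\leq C\delta^{1/3}$ for every $\delta>0$, which ends the proof.
\end{proof}

\appendix

\section{Technical lemmas}

\subsection{Minimax values}

Let $Q$ be a non-degenerate quadratic form on a finite-dimensional space $X$. Let $\mathcal C$ be the set of functions on $\T^m\times X$ of the form $Q(\xi)+R(\phi,\xi)$, where $R$ is $C^1$ with bounded gradient.

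\begin{lemma}\label{minimax}
There is a map $c:\mathcal C\to\R$ with the following properties.
\begin{itemize}
\item[(a)] If $\cA_0\leq\cA_1$, then $c(\cA_0)\leq c(\cA_1)$.
\item[(b)] Let $\cA_s=(1-s)\cA_0+s\cA_1$, and let $Z$ be the union of the critical sets of $\cA_s$ for $0\leq s\leq1$. Then $Z$ is compact and non-empty, and
\[ \min_Z(\cA_1-\cA_0)\leq c(\cA_1)-c(\cA_0)\leq\max_Z(\cA_1-\cA_0). \]
\end{itemize}
\end{lemma}

\begin{proof}
Choose a Euclidean norm and an orthogonal splitting $X=X^+\oplus X^-$ with $Q(\xi)=|\xi^+|^2-|\xi^-|^2$. Let $\mathcal G$ be the set of continuous maps $\gamma:X^-\to\T^m\times X$ whose $X$-component is at a bounded distance from the inclusion. Set
\[ c(\cA)=\inf_{\gamma\in\mathcal G}\ \sup_{X^-}\ \cA\circ\gamma. \]
Since $R$ grows at most linearly, the inclusion shows that $c(\cA)<\infty$. By Brouwer's theorem the image of each $\gamma$ meets $\T^m\times X^+$, on which $\cA$ is bounded from below. So $c(\cA)$ is finite, and (a) is clear.

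The set $Z$ is compact because $|\partial_\xi\cA_s|\geq2|\xi|-C$. Let $D=\cA_1-\cA_0$, and let $\mu$ be any number such that $D>\mu$ on $Z$. We claim that there is a smooth bounded vector field $v_s$, for $0\leq s\leq1$, such that $D+d\cA_s(v_s)>\mu$ everywhere. For large $|\xi|$, a large multiple of $(\xi^+-\xi^-)/|\xi|$ works, because $D$ grows at most linearly. Near any given point of $[0,1]\times\T^m\times X$ a constant field works; at a critical point of $\cA_s$ we take the zero field. The condition is convex in $v_s$, so a partition of unity proves the claim.

The time-one map $\Phi$ of $v_s$ is a diffeomorphism at a bounded distance from the identity, and $\cA_1\circ\Phi\geq\cA_0+\mu$. As $\gamma\mapsto\Phi\circ\gamma$ is a bijection of $\mathcal G$, we get $c(\cA_1)\geq c(\cA_0)+\mu$. This shows that $Z$ is non-empty and proves the first inequality. The second follows by exchanging $\cA_0$ and $\cA_1$.
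\end{proof}

\subsection{Averaging}

\begin{lemma}\label{phase}
Let $\vartheta_j$ be real $C^1$ functions on intervals of bounded length. Assume that $\dot\vartheta_j=\Omega_j(b_j+o(1))$ uniformly, where $\Omega_j\to\infty$, the functions $b_j$ have a common modulus of continuity, and $0<c\leq|b_j|\leq C$. Then $\int e^{2\pi\mathrm i\vartheta_j}dt\to0$.
\end{lemma}

\begin{proof}
Let $\kappa>0$. Cut each interval into a bounded number of pieces, so short that on the piece starting at $t_0$ we have $|1-\dot\vartheta_j/(\Omega_jb_j(t_0))|\leq\kappa$ for large $j$. The integral of $e^{2\pi\mathrm i\vartheta_j}\dot\vartheta_j/(\Omega_jb_j(t_0))$ over this piece is $O(1/\Omega_j)$. So the whole integral is $O(\kappa)+o(1)$.
\end{proof}

\begin{lemma}\label{speed}
Let $I^*\in\bar B$, and let $V$ be a rational subspace, possibly zero, such that $\ell\cdot\nabla h(I^*)\neq0$ for all $\ell\in\Z^n\setminus V$. Let $\lambda=\max|\partial_\theta f_V(\cdot,I^*)|$. For every $\eta>0$ there is $\rho>0$ such that the solutions of $\eps^{-1}h+f$ which stay in $\{|I-I^*|\leq\rho\}$ on $[0,t]$ satisfy
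\[ |I(t)-I(0)|\leq(\lambda+\eta)t+o(1)\qquad\text{as }\eps\to0, \]
uniformly over these solutions and over bounded $t$.
\end{lemma}

\begin{proof}
By Fej\'er's theorem, $\partial_\theta(f-f_V)(\cdot,I^*)$ is $\eta/2$-close to a trigonometric polynomial $P$ whose frequencies $\ell$ lie outside $V$. Choose $\rho$ so that, for $|I-I^*|\leq\rho$, none of the corresponding functions $\ell\cdot\nabla h$ vanishes and $\partial_\theta f(\cdot,I)$ is $\eta/2$-close to $\partial_\theta f(\cdot,I^*)$. Then $|\dot I+P(\theta)|\leq\lambda+\eta$. Since $\ell\cdot\dot\theta=\eps^{-1}(\ell\cdot\nabla h(I(t))+o(1))$ and the actions are uniformly Lipschitz, Lemma~\ref{phase} gives $\int_0^tP(\theta)\to0$.
\end{proof}

\end{document}
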